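\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lb}{\mathcal{L}_b}
\newcommand{\hE}{\widehat{\E}}
\newcommand{\hP}{\widehat{\PP}}
\newcommand{\ind}[1]{I_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equilibria of Dynkin games with asymmetric information]{On the existence of equilibria in nonzero-sum Dynkin games\\ with partial and asymmetric information}
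\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous-time Dynkin games with second-mover advantage are known to have Nash equilibria when the players share their information, and also when the game is zero-sum. We show that the common generalisation of these two theorems is false. There is a two-player game with one informed player, three scenarios and smooth bounded payoffs driven by one Brownian motion that has no equilibrium in randomised stopping times. An independent public signal does not restore existence, and no countably generated public filtration carrying the Brownian motion does so for all such games. The reason is that an equilibrium would have to solve an equation of Tsirelson type. We then prove that existence holds in a weak formulation, for any number of players, arbitrary filtrations and regular c\`adl\`ag payoffs. An exact equilibrium exists in an enlargement of the filtrations that changes no belief about the original model and preserves inclusion and independence of information. The known saddle point of the zero-sum game with regular payoffs is recovered by projection.
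\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask whether a continuous-time Dynkin game has a Nash equilibrium when the players' interests are not exactly opposed and their information is not the same. We consider games with second-mover advantage, or wars of attrition, in which each player would rather see an opponent stop than stop at that moment herself. Two general existence theorems are available for such games. Hamad\`ene and Zhang \cite{HZ} and Hamad\`ene and Hassani \cite{HH} allow nonzero-sum payoffs, but all players use one filtration. De Angelis, Merkulov and Palczewski \cite{DMP} allow arbitrary filtrations, but the game is zero-sum. Many games of economic interest, such as exit games with private costs, fall under neither theorem and have been solved one at a time. One would like a theorem that covers both situations.

Our first result (Theorem \ref{thm:no}) is that no such theorem holds in the filtrations with which the game is given. It fails in the most familiar model of asymmetric information: both players observe a Brownian motion, and one of them also knows an independent scenario, which takes three values. The payoffs are bounded and smooth in time, and the advantage of moving second is bounded away from zero. Non-existence persists if the players share an arbitrary signal independent of the Brownian motion. Moreover, for every countably generated public filtration in which the driving process is a Brownian motion, some game of this kind has no equilibrium.

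Our second result (Theorem \ref{thm:yes}) says what can be retained. For any number of players and arbitrary filtrations, an exact equilibrium exists after a \emph{neutral enlargement}. This gives the players additional signals, which leave their conditional expectations of all original random variables unchanged. A better informed player remains better informed, and independent observations remain independent. We need no Markov property and no absolute continuity of information. Together, the two results put nonzero-sum Dynkin games in the position of stochastic differential equations with irregular coefficients: weak solutions exist, and strong ones need not.

The counterexample makes the equilibrium conditions carry out a recursion. Two types of the informed player take turns in infinitely many stages that accumulate at time zero. The uninformed player moves only at the end, and her best reply forces the cumulative stopping probability at each stage to be a prescribed function of the preceding one and of fresh noise. This recursion has no solution adapted to the Brownian motion. For the existence theorem, the min-max argument of \cite{DMP} is not available. We take a limit of equilibria of finite games instead, retaining both the strategies and the identity of the first player to stop as random variables. The latter lets us show that ties created in the limit are harmless.

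\subsection{Literature review}

Zero-sum Dynkin games with asymmetric information were studied by variational methods by Gr\"un \cite{Grun}, Gensbittel and Gr\"un \cite{GG} and De Angelis, Ekstr\"om and Glover \cite{DEG}. After the general existence theorem of \cite{DMP}, saddle points were characterised through martingales in \cite{DPS}, and perfect Bayesian equilibria were considered in \cite{DHP}. In the nonzero-sum case equilibria have been constructed in particular models; see De Angelis and Ekstr\"om \cite{DE}, Jacobovic \cite{Jac}, Gaitsgori and Groenewald \cite{GaGr}, Kwon and Palczewski \cite{KP} and Cao and Palczewski \cite{CP}. The last of these papers points out that the nonzero-sum theory typically rests on guessing and verifying. We know of no earlier published general existence theorem in that setting, nor of a counterexample with finitely many types and continuous payoffs with second-mover advantage.

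For static Bayesian games, Milgrom and Weber \cite{MW} proved existence under absolute continuity of information. Without that condition equilibria, and even approximate equilibria, may fail to exist (Simon \cite{Simon}, Hellman \cite{Hellman}, Simon and Tomkowicz \cite{ST}). Those examples rely on uncountably many private types whose joint law is singular. In ours the private information is finite and independent of everything else. The idea of adding correlated signals that do not alter beliefs also comes from the static theory; see Forges \cite{Forges}, Liu \cite{Liu} and Bergemann and Morris \cite{BM}, and see Stinchcombe \cite{Stinch} for correlated equilibria with general information.

Weak equilibria on an extension with an immersion property were introduced for mean field games by Carmona, Delarue and Lacker \cite{CDL1,CDL2}, and our formulation follows theirs in spirit. For mean field stopping games, Ferrari and Pajola \cite{FP} obtain strong randomised equilibria under continuity conditions when the common noise is generated by a countable partition, which excludes Brownian motion. Our limit procedure is the stable convergence of Baxter and Chacon \cite{BC}, Meyer \cite{Meyer} and Jacod and M\'emin \cite{JM}. Recording how ties are resolved along an approximation goes back to Simon and Zame \cite{SZ}, and we treat regular payoffs through a theorem of Bismut \cite{Bismut}, as is done in \cite{DMP}. The last step of the counterexample adapts the argument of Tsirelson \cite{Tsirelson} (see Yor \cite{Yor} for discrete time). Its version for countably generated filtrations is in the spirit of Keisler and Sun \cite{KS}.

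\subsection{Structure of the paper}

Section \ref{sec:setting} describes the game and states the results, and Section \ref{sec:examples} relates them to two standard models. Existence is proved in Section \ref{sec:existence}. The counterexample occupies Section \ref{sec:counter}, which can be read directly after Section \ref{sec:setting}.

\section{Problem setting and main results}\label{sec:setting}

Let $(\Omega,\cF,\PP)$ be a complete probability space and $T\in(0,\infty)$. (An infinite horizon, with payoffs that have limits at infinity, is reduced to this case by a time change.) Unless stated otherwise, filtrations satisfy the usual conditions. There are $N\ge2$ players. Player $i$ observes a filtration $\F^i=(\cF^i_t)_{t\in[0,T]}$, and all these are contained in a filtration $\F=(\cF_t)_{t\in[0,T]}$. As in \cite{DMP}, $\Lb$ denotes the measurable c\`adl\`ag processes $X$ with $\E[\sup_t|X_t|]<\infty$. An $\F$-adapted $X\in\Lb$ is \emph{regular} if $\E[X_\eta-X_{\eta-}|\cF_{\eta-}]=0$ for every predictable time $\eta$, where $X_{0-}=X_0$. Continuous adapted processes in $\Lb$ are regular.

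Player $i$ chooses a time $\tau_i\in[0,T]$. With $\sigma_i=\min_{j\ne i}\tau_j$, she receives
\begin{equation}\label{eq:payoff}
\mathcal P_i=g^i_{\tau_i}\ind{\tau_i<\sigma_i}+f^i_{\sigma_i}\ind{\sigma_i<\tau_i}+h^i_{\tau_i}\ind{\tau_i=\sigma_i},
\end{equation}
and she maximises its expectation. We assume the following, with (A2) and (A3) holding outside a single null set.
\begin{itemize}
\item[(A1)] $f^i,g^i\in\Lb$ are $\F$-adapted and regular, and $h^i$ is $\F$-adapted and measurable.
\item[(A2)] $g^i_t\le h^i_t\le f^i_t$ for all $t\in[0,T]$.
\item[(A3)] For all $i\neq j$:
\begin{itemize}
\item[(a)] if $t<T$ and $g^j_t=f^j_t$, then $h^i_t=f^i_t$;
\item[(b)] if $g^j_T=h^j_T$, then $h^i_T=f^i_T$.
\end{itemize}
\end{itemize}
Assumption (A2) is the second-mover advantage. Part (a) of (A3) is the condition used under full information in \cite{HH}, and part (b) is its counterpart at the horizon. Assumption (A3) holds if the advantage is strict, in the sense that $g^i<f^i$ on $[0,T)$ and $g^i_T<h^i_T$. It also follows from (A2) in a two-player zero-sum game, where $f^1=-g^2$, $g^1=-f^2$ and $h^1=-h^2$.

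For a filtration $\HH$, let $\cA(\HH)$ be the set of $\HH$-adapted, non-decreasing, c\`adl\`ag processes $\xi$ with $\xi_{0-}=0$ and $\xi_T=1$. We view their paths as probability measures on $[0,T]$. For $z\in(0,1)$ define the stopping time
\[
\tau(\xi,z)=\inf\{t:\xi_t>z\},\qquad\text{so that}\qquad \{\tau(\xi,z)<t\}=\{\xi_{t-}>z\}.
\]
A strategy of player $i$ is a \emph{generating process} $\xi^i\in\cA(\F^i)$. It determines the randomised stopping time $\tau_i=\tau(\xi^i,Z_i)$, where $Z_1,\dots,Z_N$ are independent uniform variables adjoined to the space, independent of $\cF$. We write $J_i(\xi)=\E[\mathcal P_i]$ for $\xi=(\xi^1,\dots,\xi^N)$, and identify a stopping time $\eta$ with the process $\ind{\eta\le t}$.

\begin{definition}
A profile $\xi$ is a \emph{Nash equilibrium} if $J_i(\xi)\ge J_i(\zeta,\xi^{-i})$ for all $i$ and all $\zeta\in\cA(\F^i)$.
\end{definition}

By Fubini's theorem,
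\begin{equation}\label{eq:quantile}
J_i(\xi)=\int_0^1J_i\big(\tau(\xi^i,z),\xi^{-i}\big)\,dz .
\end{equation}
It is therefore enough to test deviations to stopping times. Also, in an equilibrium $\tau(\xi^i,z)$ is a best reply for almost every $z$.

For the negative result take $T=3$. Let $W$ be a real Brownian motion with respect to a \emph{public} filtration $\F^p$, and let $\theta$ be uniform on $\{0,1,2\}$ and independent of $\cF^p_T$. There are two players, and
\begin{equation}\label{eq:onesided}
\cF^1_t=\cF_t=\cF^p_t\vee\sigma(\theta),\qquad \cF^2_t=\cF^p_t .
\end{equation}

\begin{theorem}\label{thm:no}
There are games $\Gamma_c$, $c\in\{0,1\}^{\mathbb N}$, with information \eqref{eq:onesided} and with payoffs that are fixed adapted functionals of $\theta$ and $W$, which have the following properties. The paths of $f^i$ and $g^i$ are of class $C^\infty$, with a deterministic bound on the derivative of each order $0,1,2,\dots$, and
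\[
f^i-g^i\ge\tfrac13\ \text{ on }[0,T],\qquad h^i=g^i\ \text{ on }[0,T),\qquad g^i_T<h^i_T\le f^i_T .
\]
In particular, {\rm(A1)--(A3)} hold. Furthermore:
\begin{itemize}
\item[(i)] If $\F^p$ is the augmented filtration generated by $W$, or by $W$ and a filtration independent of $W$, then no $\Gamma_c$ has a Nash equilibrium.
\item[(ii)] If $\cF^p_T$ is countably generated up to null sets, then at most countably many of the games $\Gamma_c$ have a Nash equilibrium.
\end{itemize}
\end{theorem}

Thus a general existence theorem has to allow additional randomness, and it cannot simply use a public signal that is independent of the data. We use the following notion. Random variables on $\Omega$ are regarded as defined on any product $\Omega\times E$.

\begin{definition}\label{def:neutral}
A \emph{neutral enlargement} consists of a probability measure $\hP$ on a product $\widehat\Omega=\Omega\times E$ with first marginal $\PP$, and a rule assigning to each filtration $\HH\subseteq\F$ a filtration $\widehat\HH\supseteq\HH$ on the completed space $(\widehat\Omega,\hP)$, such that
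\begin{itemize}
\item[(E1)] $\hE[Y|\widehat\cH_t]=\E[Y|\cH_t]$ for all $t$ and all bounded $\cF$-measurable $Y$;
\item[(E2)] $\HH\subseteq\HH'$ implies $\widehat\HH\subseteq\widehat{\HH'}$;
\item[(E3)] if $\cH_T$ and $\cH'_T$ are independent, so are $\widehat\cH_T$ and $\widehat{\cH'}_T$.
\end{itemize}
The \emph{enlarged game} has the payoffs \eqref{eq:payoff} and the filtrations $\widehat{\F^i}$.
\end{definition}

By (E1), a player's beliefs about the original model are unchanged at all times. Iterating (E1), so are her beliefs about the others' beliefs, to any order. The same property, applied to the filtration generated by a group of players, shows that they learn nothing new about the original model by pooling their additional signals.

\begin{theorem}\label{thm:yes}
Under {\rm(A1)--(A3)}, for any $N$ and any filtrations $\F^1,\dots,\F^N$, there is a neutral enlargement in which the game has a Nash equilibrium.
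\end{theorem}

In two classical situations the enlargement can be projected away.

\begin{corollary}\label{cor:strong}
Under {\rm(A1)--(A3)} the game has a Nash equilibrium in the original filtrations in each of the following cases:
\begin{itemize}
\item[(i)] $N=2$ and the game is zero-sum;
\item[(ii)] the law of $\omega\mapsto(\omega,\dots,\omega)$ on $\cF^1_T\otimes\dots\otimes\cF^N_T$ is absolutely continuous with respect to the product of its marginals.
\end{itemize}
\end{corollary}

Part (i) is \cite[Theorem 2.5]{DMP}, obtained here without a min-max theorem. We do not cover the additional predictable jumps allowed in \cite[Theorem 2.4]{DMP}. Part (ii) is the analogue for stopping games of the theorem of Milgrom and Weber \cite{MW}.

\section{Examples}\label{sec:examples}

\subsection{Game with partially observed scenarios}
Suppose that each player observes a public filtration and a finite-valued type, with the types independent of the public filtration. This is the nonzero-sum version of the model in \cite{Grun} and \cite[Section 3.1]{DMP}. If the public filtration is trivial, Corollary \ref{cor:strong}(ii) gives an equilibrium. If it is Brownian, Theorem \ref{thm:no} shows that there may be none, even with private information on one side only. Theorem \ref{thm:yes} applies in either case. For the information \eqref{eq:onesided}, it yields an equilibrium in which player 1 still observes everything that player 2 does, while the enlarged filtration of player 2 tells her nothing about $\theta$.

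\subsection{Exit game with partially observed dynamics}
Let $X$ be a continuous process describing market conditions, and let
\[
g^i_t=\int_0^t\pi^i(X_s)\,ds+L^i(t,X_t),\qquad f^i_t=g^i_t+C^i(t,X_t),\qquad h^i=\tfrac12(f^i+g^i),
\]
with bounded continuous functions $\pi^i$, $L^i$ and $C^i>0$. These are the profit rate of firm $i$, its exit value, and its gain from a rival's exit. Assumptions (A1)--(A3) hold. Suppose that firm $i$ observes $Y^i_t=\int_0^t\mu^i(X_s)\,ds+B^i_t$, with $\mu^i$ bounded and $B^i$ a Brownian motion. If $X,B^1,\dots,B^N$ are independent, Corollary \ref{cor:strong}(ii) applies by Girsanov's theorem. Absolute continuity is lost when two noises have non-zero quadratic covariation, or when a firm also sees a rival's signal with a short delay. Theorem \ref{thm:yes} covers these cases as well.

\section{Finite games and existence of an equilibrium}\label{sec:existence}

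Throughout this section $\rho=\min_j\tau_j$, and a \emph{tie} is the event that at least two players stop at $\rho$. We first state the result for games in which the order of stopping is irrelevant at the horizon, and deduce Theorem \ref{thm:yes} from it.

\begin{proposition}\label{prop:main}
Assume {\rm(A1)--(A3)} and $g^i_T=f^i_T$ for all $i$. There is a neutral enlargement with a Nash equilibrium in which, almost surely on a tie, $h^i_\rho=f^i_\rho$ for all $i$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm:yes}]
Extend the horizon to $T+1$, keeping all filtrations constant after $T$. On $[T,T+1]$ put $h^i_t=h^i_T$, and let $g^i$ and $f^i$ move linearly from $g^i_T$ and $f^i_T$ to $h^i_T$. Then (A1) and (A2) hold. So does (A3): if $g^j_t=f^j_t$ for some $t\in[T,T+1)$, then $g^j_T=h^j_T$, and hence $f^i_t=h^i_t$ for $i\ne j$ by (A3)(b). Let $(\tau_i)$ be the equilibrium of the extended game given by Proposition \ref{prop:main}. We show that $(\tau_i\wedge T)$ is an equilibrium of the game with horizon $T$, in the same enlargement.

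First, every player $i$ receives $h^i_T$ almost surely on $\{\rho\ge T\}$. On a tie this is part of Proposition \ref{prop:main}. Next, let player $j$ postpone her stop to $T+1$ whenever $\tau_j\ge T$. This never lowers her payoff, and it strictly raises it on $\{T\le\tau_j<\sigma_j,\ g^j_T<h^j_T\}$. That event is therefore null. So if $j$ alone stops at $\rho\ge T$, she receives $h^j_T$, and by (A3)(b) each other player receives $f^i_\rho=h^i_T$. It follows that $(\tau_i\wedge T)$ has the same payoffs in the original game as $(\tau_i)$ has in the extended one.

Finally, let $\eta\le T$ be a deviation of player $i$ in the original game. In the extended game, the time equal to $\eta$ on $\{\eta<T\}$ and to $T+1$ otherwise pays her at least as much, because $f^i\ge h^i_T$ on $[T,T+1]$. Hence $\eta$ is not profitable.
\end{proof}

We now prove Proposition \ref{prop:main}. We write $D^i=f^i-g^i$, which is a non-negative regular process with $D^i_T=0$.

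\subsection{Technical results}

The filtrations need not be countably generated, so we take limits along an ultrafilter rather than along a subsequence. Let $\mathfrak A$ be the set of pairs $\alpha=(G,\mathcal C)$, where $G\subset[0,T]$ is a finite set containing $T$ and $\mathcal C$ is a finite set of triples $(j,s,A)$ with $A\in\cF^j_s$. Order $\mathfrak A$ by inclusion, and fix an ultrafilter containing all the sets $\{\alpha\ge\alpha_0\}$. The symbol $\lim_\alpha$ refers to this ultrafilter. The next lemma is the standard compactness of stable convergence \cite{BC,JM}.

\begin{lemma}\label{lem:stable}
Let $U_\alpha$ be random elements of a compact metric space $E$, possibly depending on the randomisation devices. There is a unique probability measure $\hP$ on $\Omega\times E$, with first marginal $\PP$ and second coordinate denoted by $U$, such that
\[
\lim_\alpha\E[\Psi(\omega,U_\alpha)]=\hE[\Psi(\omega,U)]
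\]
for every $\Psi$ that is measurable in $\omega$, continuous on $E$ and satisfies $\E[\sup_E|\Psi|]<\infty$.
\end{lemma}

\begin{proof}
For $\varphi\in C(E)$, the variables $\E[\varphi(U_\alpha)|\cF]$ have a weak$^*$ limit in $L^\infty(\cF)$. This defines a positive linear map $C(E)\to L^\infty(\cF)$ that preserves constants. By separability of $C(E)$ and the Riesz theorem it is given by a probability kernel from $\Omega$ to $E$, which defines $\hP$. The formula holds for $\Psi=Y(\omega)\varphi$ with $Y\in L^1$, and such functions determine $\hP$ and span a dense subspace of $L^1(\Omega;C(E))$.
\end{proof}

We call $U$ the \emph{limit} of $(U_\alpha)$. By uniqueness, the limit of a pair has the limits of its components as marginals, so we use the notation $\hP$ for all of them. A closed condition satisfied by every $U_\alpha$ is satisfied by $U$ almost surely.

For regular payoffs we use the following result of Bismut \cite[Theorem 3]{Bismut}: a regular process $X\in\Lb$ is the $\F$-optional projection of a process $\tilde X\in\Lb$ with continuous paths. Consequently, by \cite[Theorem VI.57]{DM},
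\begin{equation}\label{eq:bismut}
\E\int_{[0,T]}X\,dA=\E\int_{[0,T]}\tilde X\,dA
\end{equation}
for every bounded, $\F$-adapted, non-decreasing c\`adl\`ag process $A$ with $A_{0-}=0$.

\begin{lemma}\label{lem:regular}
Let $(\rho,\iota)$ be the limit of random elements $(\rho_\alpha,\iota_\alpha)$ of $[0,T]\times\{0,1\}$. Suppose that $A^\alpha_t=\E[\iota_\alpha\ind{\rho_\alpha\le t}|\cF]$ is $\cF_t$-measurable for all $t$ and $\alpha$. Then $\lim_\alpha\E[\iota_\alpha X_{\rho_\alpha}]=\hE[\iota X_\rho]$ for every regular $X\in\Lb$.
\end{lemma}

\begin{proof}
Put $A_t=\hE[\iota\ind{\rho\le t}|\cF]$, using the kernel of $\hP$ to obtain a non-decreasing c\`adl\`ag version. If $\varphi$ is continuous and vanishes on $[s,T]$, then $\int\varphi\,dA$ is a weak$^*$ limit of $\cF_s$-measurable variables and so is $\cF_s$-measurable. Likewise $A_T$ is $\cF_T$-measurable. By right-continuity of $\F$, the process $A$ is adapted. Applying \eqref{eq:bismut} to $A^\alpha$ and to $A$, and Lemma \ref{lem:stable} in between, we get
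\[
\lim_\alpha\E[\iota_\alpha X_{\rho_\alpha}]=\lim_\alpha\E[\iota_\alpha\tilde X_{\rho_\alpha}]=\hE[\iota\tilde X_\rho]=\hE[\iota X_\rho].\qedhere
\]
\end{proof}

\subsection{Construction of the enlargement}

For a filtration $\HH\subseteq\F$ let $S(\HH)=\{j:\F^j\subseteq\HH\}$. Given $\alpha=(G,\mathcal C)$, define finite $\sigma$-algebras
\[
\cF^{i,\alpha}_t=\sigma\big(A:\ (j,s,A)\in\mathcal C,\ s\le t,\ j\in S(\F^i)\big)\subseteq\cF^i_t .
\]
Note that $\cF^{j,\alpha}_t\subseteq\cF^{i,\alpha}_t$ whenever $j\in S(\F^i)$.

In the \emph{$\alpha$-game}, player $i$ chooses one of the finitely many $G$-valued $(\cF^{i,\alpha}_t)$-stopping times. The \emph{leader} $\lambda$ is the smallest index $j$ with $\tau_j=\rho$, and player $i$ receives
\[
g^i_\rho+D^i_\rho\ind{\lambda\ne i}.
\]
In other words, a tie is treated as a stop by the leader alone. By Nash's theorem this game has an equilibrium in mixed strategies. Let $v_i^\alpha$ be the equilibrium payoff of player $i$, and let $\xi^{i,\alpha}$ be the corresponding mixture of the processes $\ind{\tau_i\le t}$. By \eqref{eq:quantile}, no $(\cF^{i,\alpha}_t)$-adapted generating process carried by $G$ gives player $i$ more than $v^\alpha_i$.

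Put $\tau^\alpha_i=\tau(\xi^{i,\alpha},Z_i)$, and let $\lambda^\alpha$ be the resulting leader. Let $M$ be the compact metric space of probability measures on $[0,T]$, and let
\[
(\xi,\tau,\lambda)\in M^N\times[0,T]^N\times\{1,\dots,N\}
\]
be the limit of $(\xi^\alpha,\tau^\alpha,\lambda^\alpha)$. It has three properties.

First, given $(\omega,\xi)$, the vector $\tau$ has law $\xi^1\otimes\dots\otimes\xi^N$. Indeed, for bounded $Y$ and continuous $\varphi,\psi$, the identity
\[
\E[Y\varphi(\xi^\alpha)\psi(\tau^\alpha)]=\E\Big[Y\varphi(\xi^\alpha)\int\psi\,d(\xi^{1,\alpha}\otimes\dots\otimes\xi^{N,\alpha})\Big]
\]
passes to the limit, because the integral is continuous on $M^N$. Thus $\tau$ is distributed as the profile of randomised stopping times generated by $\xi$. Second, $\tau_\lambda=\rho$ almost surely, since this is a closed condition. Third, Lemma \ref{lem:regular} with $\iota_\alpha=1$ and with $\iota_\alpha=\ind{\lambda^\alpha\neq i}$ gives
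\begin{equation}\label{eq:v}
v_i:=\lim_\alpha v^\alpha_i=\hE\big[g^i_\rho+D^i_\rho\ind{\lambda\ne i}\big].
\end{equation}
The lemma applies because $\E[\iota_\alpha\ind{\rho^\alpha\le t}|\cF]$ is a function of the processes $\xi^{j,\alpha}$ up to time $t$.

The variables $\tau$ and $\lambda$ are auxiliary. The enlargement is $\widehat\Omega=\Omega\times M^N$ with the law of $(\omega,\xi)$. For $\HH\subseteq\F$ put
\[
\cH^\circ_t=\cH_t\vee\sigma\big(\xi^j_s:\ s<t,\ j\in S(\HH)\big),
\]
and let $\widehat\HH$ be the usual augmentation of $(\cH^\circ_t)$. Then $\xi^i\in\cA(\widehat{\F^i})$. Call a function on $M^N$ an \emph{$(\HH,t)$-test function} if it is a continuous function of finitely many integrals $\int\chi\,d\xi^j$, where $j\in S(\HH)$ and $\chi$ is continuous and vanishes on $[t,T]$. These functions form an algebra which, together with $\cH_t$, generates $\cH^\circ_t$.

\begin{lemma}
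This enlargement is neutral.
\end{lemma}

\begin{proof}
Property (E2) is clear. Let $\varphi$ be an $(\HH,t)$-test function and let $A\in\cH_t$. Since $\varphi(\xi^\alpha)$ is $\cH_t$-measurable,
\[
\E[YI_A\varphi(\xi^\alpha)]=\E\big[\E[Y|\cH_t]\,I_A\varphi(\xi^\alpha)\big].
\]
Passing to the limit and using a monotone class argument, we obtain $\hE[Y|\cH^\circ_t]=\E[Y|\cH_t]$. Backward martingale convergence and right-continuity of $\HH$ give (E1).

For (E3), take $A\in\cH_T$ and $A'\in\cH'_T$, and take test functions $\varphi$ and $\varphi'$ for $(\HH,T)$ and $(\HH',T)$. The variables $I_A\varphi(\xi^\alpha)$ and $I_{A'}\varphi'(\xi^\alpha)$ are independent, and the factorisation of the expectation of their product passes to the limit.
\end{proof}

\subsection{Verification of the equilibrium}

For an $\widehat{\F^i}$-stopping time $\eta$ put
\[
\bar J_i(\eta)=\hE\big[g^i_{\eta\wedge\sigma_i}+D^i_{\sigma_i}\ind{\sigma_i\le\eta}\big].
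\]
This is the payoff of $\eta$ against $\xi^{-i}$ if player $i$ is paid $f^i$ whenever $\eta=\sigma_i$. By (A2), $J_i(\eta,\xi^{-i})\le\bar J_i(\eta)$.

\begin{lemma}\label{lem:dev}
For every $\widehat{\F^i}$-stopping time $\eta$ we have $\bar J_i(\eta)\le v_i$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the set of $s\in(0,T)$ such that almost surely no $\xi^j$ has an atom at $s$. It contains all but countably many points of $(0,T)$. Fix $s_1<\dots<s_m$ in $\Theta$, and $[0,1]$-valued variables $\phi_l$ that are measurable for the completion of $(\cF^i_{s_l})^\circ$. Consider the strategy that stops at $s_l$ with probability $\phi_l$ if it has not stopped before, and stops at $T$ otherwise. Denote the corresponding average of $\bar J_i$ by $\bar J_i(\phi)$. We claim that
\begin{equation}\label{eq:phi}
\bar J_i(\phi)\le v_i .
\end{equation}

The left-hand side is the expectation of a polynomial in $\phi$ with integrable coefficients, so it is continuous under convergence of the $\phi_l$ in probability. We may therefore assume that
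\[
\phi_l(\omega,\xi)=\sum_kI_{A_{l,k}}(\omega)\,\varphi_{l,k}(\xi),
\]
where $(A_{l,k})_k$ is a finite partition in $\cF^i_{s_l}$ and the $\varphi_{l,k}$ are $[0,1]$-valued $(\F^i,s_l)$-test functions. For all large $\alpha$, the grid $G$ contains every $s_l$ and $\mathcal C$ contains every $(i,s_l,A_{l,k})$. Then $\phi_l(\omega,\xi^\alpha(\omega))$ is $\cF^{i,\alpha}_{s_l}$-measurable. These variables define a deviation $\eta^\alpha$ in the $\alpha$-game, whose payoff is at most $v_i^\alpha$. Let $\iota_\alpha$ be the indicator that $i$ is not the leader after this deviation.

Take the joint limit $(\xi,\eta',\tau^{-i},\iota)$ of $(\xi^\alpha,\eta^\alpha,(\tau^\alpha_j)_{j\ne i},\iota_\alpha)$. The $\phi_l$ are continuous in $\xi$. So, as before, given $(\omega,\xi)$ the times $\eta'$ and $\tau_j$, $j\neq i$, are independent, with the laws prescribed by $\phi$ and $\xi^j$. By Lemma \ref{lem:regular},
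\[
\hE\big[g^i_{\eta'\wedge\sigma_i}+\iota\,D^i_{\eta'\wedge\sigma_i}\big]\le v_i .
\]
The conditions $\iota(\sigma_i-\eta')\le0$ and $(1-\iota)(\eta'-\sigma_i)\le0$ are closed, so $\iota=\ind{\sigma_i\le\eta'}$ on $\{\sigma_i\neq\eta'\}$. By the choice of $\Theta$, the equality $\sigma_i=\eta'$ can occur, up to a null set, only at $T$, where $D^i$ vanishes. This proves \eqref{eq:phi}.

Now take increasing finite sets $\Theta_n\subset\Theta$ with dense union. Let $\eta_n$ be the first point of $\Theta_n$ strictly after $\eta$, or $T$ if there is none. This is the strategy above with $\phi_l=\ind{\eta<s_l}$, which has the required measurability. Hence $\bar J_i(\eta_n)\le v_i$. Since $\eta_n\downarrow\eta$, right-continuity of $g^i$ and dominated convergence give $\bar J_i(\eta_n)\to\bar J_i(\eta)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:main}]
Apply Lemma \ref{lem:dev} to $\eta=\tau(\xi^i,z)$ and integrate over $z$. With \eqref{eq:v}, this gives
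\begin{equation}\label{eq:ties}
\hE\big[g^i_\rho+D^i_\rho\ind{\sigma_i\le\tau_i}\big]\le v_i=\hE\big[g^i_\rho+D^i_\rho\ind{\lambda\ne i}\big].
\end{equation}
As $\tau_\lambda=\rho$, we have $\{\lambda\ne i\}\subseteq\{\sigma_i\le\tau_i\}$. Since $D^i\ge0$, equality holds in \eqref{eq:ties}, and $D^i_\rho=0$ almost surely on $\{\lambda=i,\ \sigma_i=\tau_i\}$. This is true for every $i$, so $D^\lambda_\rho=0$ almost surely on a tie. By (A2) and (A3)(a) if $\rho<T$, and by $g^i_T=f^i_T$ if $\rho=T$, we then have $h^i_\rho=f^i_\rho$ for all $i$ on a tie.

Consequently the left-hand side of \eqref{eq:ties} equals $J_i(\xi)$, and $J_i(\xi)=v_i$. For every $\widehat{\F^i}$-stopping time $\eta$, Lemma \ref{lem:dev} now gives $J_i(\eta,\xi^{-i})\le\bar J_i(\eta)\le J_i(\xi)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:strong}}

Let $\xi$ be the equilibrium constructed above, and put $\bar\xi^i_t=\hE[\xi^i_t|\cF]$, using the kernel of $\hP$. By (E1), $\hE[Y\xi^i_t]=\hE[\E[Y|\cF^i_t]\,\xi^i_t]$ for all bounded $\cF$-measurable $Y$. Hence $\bar\xi^i\in\cA(\F^i)$.

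In case (i), $J_2(\bar\xi^1,\zeta)=J_2(\xi^1,\zeta)\le J_2(\xi)$ for all $\zeta\in\cA(\F^2)$. Similarly, $J_1(\zeta,\bar\xi^2)\le J_1(\xi)=-J_2(\xi)$ for all $\zeta\in\cA(\F^1)$. So $\bar\xi$ is a saddle point.

In case (ii), we show that $\xi^1,\dots,\xi^N$ are conditionally independent given $\cF$. It is enough to do so for the limit in Proposition \ref{prop:main}, since the equilibrium of Theorem \ref{thm:yes} is obtained from it by truncating each coordinate. Let $\varphi_i\in C(M)$. The variables $\varphi_i(\xi^{i,\alpha})$ converge weakly$^*$ to $\bar\varphi_i=\hE[\varphi_i(\xi^i)|\cF]$, which is thus $\cF^i_T$-measurable. For bounded $Y$, the image of $Y\PP$ under the diagonal map has a density $y$ with respect to the product $\Pi$ of the marginals of $\PP$. Therefore
\[
\hE\Big[Y\prod_i\varphi_i(\xi^i)\Big]=\lim_\alpha\int y\prod_i\varphi_i\big(\xi^{i,\alpha}(\omega_i)\big)\,d\Pi=\int y\prod_i\bar\varphi_i(\omega_i)\,d\Pi=\E\Big[Y\prod_i\bar\varphi_i\Big].
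\]
The middle equality is clear for densities of product form, and extends to all of $L^1(\Pi)$ by density. This proves conditional independence. Payoffs are multilinear in the strategies, so $J_i(\bar\xi)=J_i(\xi)$ and $J_i(\zeta,\bar\xi^{-i})=J_i(\zeta,\xi^{-i})$ for $\zeta\in\cA(\F^i)$. Hence $\bar\xi$ is an equilibrium.\qed

\section{A game without an equilibrium}\label{sec:counter}

This section proves Theorem \ref{thm:no}. We call the informed player in scenario $k$ \emph{type $k$}. Type $0$ will never stop. Types $1$ and $2$ alternate in stages $\dots,3,2,1$, until a public signal cancels all remaining stages. Later, the uninformed player decides once whether to stop. She does so when she finds it sufficiently unlikely that she faces the type who had the last turn, and her stopping rewards that type. These incentives will fix exactly how much probability each type spends at each stage.

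\subsection{The game}

Put $t_0=1$ and, for $n\ge1$,
\[
t_n=2^{-n},\qquad r_n=\tfrac54t_n,\qquad s_n=\tfrac32t_n,\qquad \delta_n=2^{-n-1}.
\]
Stage $n$ occupies $[t_n,t_{n-1})$, so stage $n+1$ comes \emph{before} stage $n$. It belongs to type $\kappa(n)$, where $\kappa(n)=1$ for odd $n$ and $\kappa(n)=2$ for even $n$. Its \emph{window} is $[t_n,s_n)$.

By fixed Borel maps, turn the increment $W_{t_{n-1}}-W_{s_n}$ into three independent uniform variables $V_n,u_{n-1,0},u_{n-1,1}$ on $[0,1]$. Turn $W_2-W_1$ into a variable $R$ that is uniform on $\{1,\dots,5\}$. In the game $\Gamma_c$ put $u_n=u_{n,c_n}$, which is known at time $t_n$. The last stage to be played is
\[
K=\max\{n\ge1:\ V_n\le n^{-2}\}.
\]
It is finite outside a null set, which we discard, and $\PP(K=1)=\prod_{n\ge2}(1-n^{-2})=\frac12$. The event $\{K\le n\}$, on which stage $n$ is played, belongs to $\cF^p_{t_n}$, and
\begin{equation}\label{eq:K}
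\PP(A\cap\{K=n\})=n^{-2}\,\PP(A\cap\{K\le n\}),\qquad A\in\cF^p_{s_n}.
\end{equation}

Let $\ell_1,\dots,\ell_5$ be the affine functions $0$, $x$, $1-x$, $x-1$ and $2-x$. Ordering their values gives
\[
\Phi(x):=2\operatorname{median}\{\ell_1(x),\dots,\ell_5(x)\}=
\begin{cases}2\operatorname{dist}(x,\mathbb Z),&x\in[0,2],\\0,&\text{otherwise.}\end{cases}
\]
In particular,
\begin{equation}\label{eq:Leb}
\text{for each $u\in[0,1]$, the map $x\mapsto\Phi(x+u)$ preserves Lebesgue measure on $[0,1]$.}
\end{equation}
Define the random affine functions
\[
M_{n,r}(a)=\delta_n\big(1+2\ell_r(a/\delta_{n+1}-1+u_n)\big),\qquad r=1,\dots,5,
\]
and their median
\[
M_n(a)=\delta_n\big(1+\Phi(a/\delta_{n+1}-1+u_n)\big)\in[\delta_n,2\delta_n].
\]
Define $\cF^p_2$-measurable variables $\gamma_0,\gamma_1,\gamma_2$ by requiring that, on $\{K=n\}$,
\begin{equation}\label{eq:gamma}
\gamma_0+\gamma_{\kappa(n)}(1-a)+\gamma_{\kappa(n+1)}(1-a')=\tfrac18\big(a-M_{n,R}(a')\big)\qquad\text{for all }a,a'\in\mathbb R .
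\end{equation}
The slope of $M_{n,r}$ is $0$ or $\pm4$, and $|M_{n,r}(0)|\le\frac74$. Hence $|\gamma_k|\le1$ for $k=0,1,2$.

Fix a smooth function $\beta:\mathbb R\to[0,1]$ with $\beta(0)=1$ that vanishes outside $(-1,1)$. Put $\beta_n(t)=\beta(4(t-r_n)/t_n)$, which vanishes outside $(t_n,s_n)$, and $\beta_*(t)=\beta(2t-5)$, which vanishes outside $(2,3)$. Fix a smooth $\psi:[0,3]\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,3]$. Let $b(t)=e^{-1/t}$, with $b(0)=0$, and define the stakes
\[
\eps_n=b(t_n),\qquad e_k=\eps_K\ind{\kappa(K)=k},\quad k=0,1,2 .
\]
The payoffs of the informed player are $g^1=g^{1,\theta}$, where
\[
g^{1,0}_t=-1,\qquad g^{1,k}_t=-b(t)\Big(1-\sum_{n:\,\kappa(n)=k}\beta_n(t)\ind{K\le n}\Big),\quad k=1,2,
\]
together with
\[
f^1_t=\psi(t)+(1-\psi(t))\,e_\theta,\qquad h^1_T=-e_\theta .
\]
Those of the uninformed player are
\[
g^2_t=-1+\beta_*(t)(1+\gamma_\theta),\qquad f^2_t=2,\qquad h^2_T=0 .
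\]
Finally, $h^i=g^i$ on $[0,T)$.

All these processes are adapted. The $j$-th derivative of $\beta_n$ is $O(t^{-j})$ uniformly in $n$, while $b$ and its derivatives vanish at zero faster than any power. This gives the smoothness and the bounds in Theorem \ref{thm:no}. The stated inequalities follow from $|\gamma_k|\le1$, $b(1)>\frac13$ and $\eps_K<b(3)$.

\subsection{Necessary conditions for an equilibrium}

Suppose that $\Gamma_c$ has an equilibrium. Write $\tau$ and $\sigma$ for the randomised stopping times of players 1 and 2. The strategy of player 1 has the form $\sum_k\ind{\theta=k}\xi^k$ with $\xi^k\in\cA(\F^p)$; see \cite[Lemma 3.1]{DMP}. Since $\theta$ is independent of $\cF^p_T$ and of $\sigma$, each $\xi^k$ is a best reply for type $k$. When we modify $\tau$ or $\sigma$ below, the modification is applied to each of the stopping times in \eqref{eq:quantile}.

For $k=1,2$ let
\[
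O^k=\{0\}\cup\bigcup_{n\ge K,\ \kappa(n)=k}[t_n,s_n),\qquad
\nu^k(t)=\inf\{r_n>t:\ n\ge K,\ \kappa(n)=k\}\wedge T,
\]
and let $O^0=\emptyset$. Thus $\nu^k(t)$ is the next time after $t>0$ at which type $k$ can stop with payoff zero, or $T$ if there is none.

\begin{lemma}\label{lem:support}
Almost surely $\sigma\ge2$, and $\PP(\tau\le\sigma,\ \tau<T,\ \tau\notin O^\theta)=0$.
\end{lemma}

\begin{proof}
If type $0$ switches to $T$, her payoff rises from $-1$ to at least $0$ on $\{\tau\le\sigma,\tau<T\}$ and is unchanged elsewhere. This proves the second assertion on $\{\theta=0\}$, where we therefore have $\sigma\le\tau$ almost surely. If player 2 switches to $T$ on $\{\sigma<2\}$, her payoff rises from $-1$ to at least $0$ on $\{\sigma<2,\sigma\le\tau\}$ and is unchanged elsewhere. So this event is null, and $\PP(\sigma<2,\theta=0)=0$. Independence of $\sigma$ and $\theta$ gives $\sigma\ge2$.

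Let type $k\in\{1,2\}$ replace $\tau$ by $\nu^k(\tau)$ on $\{\tau<T,\tau\notin O^k\}$. Nothing changes where $\sigma<\tau$. Where $\tau\le\sigma$, the old payoff is $-b(\tau)<0$. The new one is $0$ if $\nu^k(\tau)<T$, and at least $-e_k$ otherwise. In the latter case, $e_k\neq0$ implies $\kappa(K)=k$ and $\tau\ge s_K$, so that $e_k=b(t_K)<b(\tau)$. The change is a strict improvement in all cases, which proves the lemma.
\end{proof}

Define
\[
a_n=\xi^{\kappa(n)}_{s_n-},\qquad m_n=M_n(a_{n+1}).
\]
Then $a_n$ is $\cF^p_{s_n-}$-measurable and $m_n$ is $\cF^p_{t_n}$-measurable. By Lemma \ref{lem:support}, the restriction of $\xi^k$ to $[0,2)$ is carried by $O^k$. In particular, $\xi^{\kappa(n)}_{t_n-}=a_{n+2}$, and
\begin{equation}\label{eq:final}
\xi^0_{2-}=0,\qquad \xi^{\kappa(n)}_{2-}=a_n,\qquad \xi^{\kappa(n+1)}_{2-}=a_{n+1}\qquad\text{on }\{K=n\}.
\end{equation}
If type $k$ waits until $T$, she receives $e_k$ when $\sigma<T$ and $-e_k$ otherwise. Put
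\[
y^k=\E\big[e_k(2\ind{\sigma<T}-1)\,\big|\,\cF^p_1\big].
\]

\begin{lemma}\label{lem:sign}
Almost surely on $\{K=n\}$, we have $y^{\kappa(n+1)}=0$, and
\[
y^{\kappa(n)}>0\ \text{ if }a_n>m_n,\qquad y^{\kappa(n)}<0\ \text{ if }a_n<m_n .
\]
\end{lemma}

\begin{proof}
Let $H=\sum_k\gamma_k(1-\xi^k_{2-})$ and $S=\sum_k(1-\xi^k_{2-})\ge1$. Both are $\cF^p_2$-measurable. By Lemma \ref{lem:support}, on $\{\tau\ge2\}$ we have $\tau>\sigma$ or $\tau=T$. So the equilibrium payoff of player 2 is
\[
2\PP(\tau<2)+\tfrac13\,\E\Big[\big(\beta_*(\sigma)H-(1-\beta_*(\sigma))S\big)\ind{\sigma<T}\Big].
\]
The variable under the expectation is at most $H^+$. By stopping at $5/2$ on $\{H>0\}$ and at $T$ otherwise, she obtains at least $2\PP(\tau<2)+\frac13\E[H^+]$. Hence that variable equals $H^+$ almost surely. This forces $\sigma<T$ on $\{H>0\}$ and $\sigma=T$ on $\{H<0\}$.

On $\{K=n\}$, equations \eqref{eq:gamma} and \eqref{eq:final} give $8H=a_n-M_{n,R}(a_{n+1})$. The index $R$ is independent of $\cF^p_1$, and $m_n$ is the median of the five $\cF^p_1$-measurable values $M_{n,r}(a_{n+1})$. If $a_n>m_n$, then $\PP(H>0|\cF^p_1)\ge\frac35$, so $y^{\kappa(n)}\ge\eps_n/5$. If $a_n<m_n$, then in the same way $y^{\kappa(n)}\le-\eps_n/5$. Finally, $e_{\kappa(n+1)}=0$ on $\{K=n\}$.
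\end{proof}

Call $z\in(0,1)$ \emph{good} if, for $k=1,2$, the stopping time $\eta=\tau(\xi^k,z)$ is a best reply for type $k$ and almost surely satisfies $\eta\in O^k$, $\eta>\sigma$ or $\eta=T$. By \eqref{eq:quantile} and Lemma \ref{lem:support}, almost every $z$ is good. The expected payoff of type $k$ from such an $\eta$ is
\begin{equation}\label{eq:reduced}
\E\big[g^{1,k}_\eta\ind{\eta<1}+y^k\ind{\eta\ge1}\big].
\end{equation}
The same formula holds if $\eta$ is replaced, on some event, by a stopping time with values in $\{r_n:n\ge1\}\cup\{T\}$. Recall that $g^{1,k}\le0$.

\begin{proposition}\label{prop:recursion}
For every $n\ge1$, we have $a_n=m_n$ almost surely on $\{K\le n\}$.
\end{proposition}

\begin{proof}
Throughout, $k=\kappa(n)$, $z$ is good and $\eta=\tau(\xi^k,z)$. Thus $\{\eta<s_n\}=\{a_n>z\}$.

\emph{Step 1: a profitable delay.} Let $A\in\cF^p_\eta$ be contained in $\{\eta<s_n\}$. Suppose that $z>m_l$ on $A\cap\{K=l\}$ for every $l\ge n$ with $\kappa(l)=k$. We claim that $\PP(A\cap\{K\le n\})=0$.

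Replace $\eta$ by $\nu^k(s_n)$ on $A$. The old integrand in \eqref{eq:reduced} is non-positive on $A$. The new one is $0$ if $K\le n-2$, since then $\nu^k(s_n)=r_{n-2}$. Otherwise it is $y^k$, which vanishes if $\kappa(K)\ne k$. The remaining case is $K=l\ge n$ with $\kappa(l)=k$. There \eqref{eq:final} gives $a_l=\xi^k_{2-}\ge a_n>z>m_l$, so $y^k>0$ by Lemma \ref{lem:sign}. Thus the change loses nothing, and it gains strictly on $A\cap\{K=n\}$. That event must be null. As $A\in\cF^p_{s_n}$, the claim follows from \eqref{eq:K}.

\emph{Step 2: $a_n\le m_n$.} For $z>2\delta_n$, Step 1 applies to $A=\{\eta<s_n\}$, because $m_l\le2\delta_n$ for $l\ge n$. Letting $z\downarrow2\delta_n$ through good values, we obtain $a_n\le2\delta_n$ on $\{K\le n\}$, for every $n$. Applied to $n+2$, this gives
\[
\xi^k_{t_n-}=a_{n+2}\le2\delta_{n+2}<m_n\qquad\text{on }\{K\le n\}.
\]
Now let $z$ be any good value, and apply Step 1 to
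\[
A=\{t_n\le\eta<s_n,\ K\le n,\ m_n<z\}\in\cF^p_\eta .
\]
By the last inequality, this event contains $\{K\le n,\ m_n<z<a_n\}$ up to a null set, so the latter is null. Taking a countable dense set of good values, we obtain $a_n\le m_n$ on $\{K\le n\}$.

\emph{Step 3: $a_n\ge m_n$.} We argue by induction on $n$, so that the proposition is known for all smaller indices. Let
\[
B=\{K\le n,\ z<m_n,\ \eta\ge t_n\}\in\cF^p_{t_n}.
\]
Replacing $\eta$ by $r_n$ on $B$ makes the integrand in \eqref{eq:reduced} equal to zero there. We check that the old integrand is non-positive on $B$. This is clear if $\eta<1$. If $K\le n-2$, then
\[
a_{n-2}=m_{n-2}\ge4\delta_n>m_n>z,
\]
so $\eta<s_{n-2}<1$. If $K=n-1$, then $y^k=0$. If $K=n$ and $\eta\ge s_n$, then $\eta\ge1$ and $a_n\le z<m_n$, so the integrand is $y^k<0$ by Lemma \ref{lem:sign}.

Optimality of $\eta$ therefore requires $B\cap\{\eta\ge s_n\}\cap\{K=n\}$ to be null. By \eqref{eq:K}, so is
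\[
B\cap\{\eta\ge s_n\}=\{K\le n,\ a_n\le z<m_n\}.
\]
A countable dense set of good values again completes the argument.
\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}

Put $x_n=a_n/\delta_n-1$ and $\Q=\PP(\,\cdot\,|K=1)$. By Proposition \ref{prop:recursion}, an equilibrium of $\Gamma_c$ gives $\cF^p_{s_n-}$-measurable variables $x_n$ such that
\begin{equation}\label{eq:tsirelson}
x_n=\Phi(x_{n+1}+u_n)\in[0,1]\qquad\text{for all }n\ge1,\quad\Q\text{-a.s.}
\end{equation}
Define
\[
\mathcal W_n=\sigma(W_t-W_{t_n}:t\ge t_n),\qquad \mathcal K_n=\cF^p_{s_{n+1}-}\vee\sigma(V_{n+1})\vee\mathcal W_n .
\]
The $\sigma$-algebra $\mathcal K_n$ contains $\{K=1\}$, and it makes $x_{n+1}$ and all the $u_{l,0},u_{l,1}$ with $l<n$ measurable. The pair $(u_{n,0},u_{n,1})$ is uniform on the square and independent of $\mathcal K_n$, under $\PP$ and hence under $\Q$. By \eqref{eq:Leb}, with the roles of $x$ and $u$ exchanged, $x_n$ is uniform given $\mathcal K_n$. By \eqref{eq:tsirelson} and \eqref{eq:Leb}, $x_1$ is the image of $x_n$ under a $\mathcal K_n$-measurable map that preserves Lebesgue measure. Therefore
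\begin{equation}\label{eq:indep}
\text{under $\Q$, the variable $x_1$ is uniform on $[0,1]$ and independent of $\mathcal K_n$.}
\end{equation}

\emph{Proof of (i).} Let $(\mathcal S_t)$ be the filtration independent of $W$, possibly trivial. Up to null sets, $\cF^p_{s_{n+1}-}$ is contained in $\sigma(W_t:t\le s_{n+1})\vee\mathcal S_T$. So $(u_{n,0},u_{n,1})$ is independent of $\mathcal K_n\vee\mathcal S_T$, and \eqref{eq:indep} holds with this larger $\sigma$-algebra. In particular, $x_1$ is $\Q$-independent of $\mathcal W_n\vee\mathcal S_T$ for every $n$. These $\sigma$-algebras increase, and they generate $\cF^p_T$ up to null sets. Thus $x_1$ is $\Q$-independent of itself, which is impossible for a uniform variable.

\emph{Proof of (ii).} For each $c$ such that $\Gamma_c$ has an equilibrium, choose one and let $(x^c_n)$ be the resulting solution of \eqref{eq:tsirelson}. The measure $\Q$ and the $\sigma$-algebras $\mathcal K_n$ do not depend on $c$. Let $c\neq c'$, and choose $n$ with $c_n\ne c'_n$. Then $x^c_n$ and $x^{c'}_n$ use different components of $(u_{n,0},u_{n,1})$, so given $\mathcal K_n$ they are independent and uniform. The subsequent steps apply a $\mathcal K_n$-measurable, measure-preserving map to each of them. Hence $x^c_1$ and $x^{c'}_1$ are independent and uniform under $\Q$, and
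\[
\E^{\Q}\big[(x^c_1-x^{c'}_1)^2\big]=\tfrac16 .
\]
If $\cF^p_T$ is countably generated up to null sets, then $L^2(\cF^p_T,\Q)$ is separable, and a family with these mutual distances is at most countable.\qed

\begin{remark}
The proof uses only that $W$ is a right-continuous process starting from zero whose increments are independent of the past and have atomless laws. Theorem \ref{thm:no} therefore holds with $W$ replaced by any L\'evy process with atomless increments. It also rules out any refinement of Nash equilibrium in the games concerned, such as a perfect Bayesian equilibrium.
\end{remark}

\begin{remark}
Three scenarios give a two-dimensional belief, which lets the uninformed player compare the current stopping probability with the preceding one in \eqref{eq:gamma}. We do not know whether equilibria always exist when there are only two scenarios. Our payoffs also depend on the past of $W$, and we have not decided whether existence can fail for payoffs that are functions of $(t,W_t,\theta)$ alone.
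\end{remark}

\end{document}
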